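\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Local connectivity of Julia sets with Siegel disks]
{A short proof of the local connectivity of some Julia sets with Siegel disks}
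\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the derivative of a rational map along orbits which stay near the boundary of a bounded type Siegel disk. The bound gives a short proof of the theorem of Wang, Yang, Zhang and Zhang on the local connectivity of Julia sets with such disks. The proof uses no Blaschke models, puzzles or closest returns.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Proofs that a connected Julia set is locally connected usually come down to showing that the pullbacks of certain sets become small. For hyperbolic, subhyperbolic and geometrically finite maps this is done with an expanding metric (see \cite{DH84}, \cite{TY96} and \cite[\S 19]{Mil06}). A Siegel disk rules out uniform expansion, since the map acts on it as a rotation.

Petersen \cite{Pet96} overcame this for quadratic polynomials with a fixed Siegel disk of bounded type, by building a puzzle for a Blaschke model. Yampolsky \cite{Yam99} gave a second proof, using complex bounds for critical circle maps, and J.~Yang \cite{Yan20} proved local connectivity at the points of bounded type Siegel boundaries for polynomials of higher degree. For rational maps, where puzzles are in general not available, the decisive result is due to Wang, Yang, Zhang and Zhang \cite{WYZZ21}. They show that half neighborhoods of a Siegel boundary shrink under pullback, by a long analysis of half hyperbolic neighborhoods of arcs in a quasi-Blaschke model. The later work on maps with parabolic points \cite{FY23} and on entire functions \cite{YZZ25}, \cite{YZZ26} rests on that analysis.

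\subsection{Main results}

The aim of this paper is to give a short proof of the main theorem of \cite{WYZZ21}, in its full generality.

\begin{mainthm}[Wang--Yang--Zhang--Zhang]
Let $f$ be a rational map of degree at least two which has a Siegel disk and a connected Julia set $J(f)$. Assume that each critical point of $f$
\begin{enumerate}
\item has a finite forward orbit, or
\item belongs to the basin of an attracting cycle, or
\item has an iterate in the closure of a Siegel disk of bounded type.
\end{enumerate}
Then $J(f)$ is locally connected.
\end{mainthm}

We replace the analysis of pullbacks of arcs by an estimate along single orbits. Write $\MP(f)$ for the \textit{postcritical set}, the closure of the union of the forward orbits of the critical values of $f$.

\begin{mainlem}
Let $f$ be a rational map of degree at least two with a fixed bounded type Siegel disk $\Delta$ centered at $\infty$. Assume that $\MP(f)\setminus\partial\Delta$ does not accumulate on $\partial\Delta$. Put
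\[
\delta(z):=\dist(z,\partial\Delta)\qquad\text{and}\qquad
N_r:=\{z\in\C\setminus\overline{\Delta}:\delta(z)<r\}.
\]
Then there are $r,\kappa>0$ and $0<\alpha<1$ such that, whenever $n\geqslant0$ and the points $w,f(w),\dots,f^n(w)$ all lie in $N_r$,
\[
|(f^n)'(w)|\geqslant \kappa\,\delta\big(f^n(w)\big)^{1-\alpha}.
\]
\end{mainlem}

With $\alpha=0$ the inequality follows from the Schwarz lemma. The point of a positive $\alpha$ is that the resulting bound $\kappa^{-1}\delta^{\alpha-1}$ for the derivatives of inverse branches can be integrated up to $\partial\Delta$.

Apart from textbook material, we use only Zhang's theorem \cite{Zha11} that $\partial\Delta$ is a quasi-circle through a critical point, which is also the starting point of \cite{WYZZ21}. The bounded type condition enters only through this theorem.

\subsection{Sketch of the proofs}

Extend the linearizing map of $\Delta$ to a quasiconformal map $h$ of the sphere, and let $s(z)$ be the distance from $h(z)$ to the unit circle. We show that an orbit can approach $\partial\Delta$ only at the price of expansion in the hyperbolic metric of $\EC\setminus(\overline\Delta\cup\MP(f))$:
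\begin{equation}\label{equ:intro}
\frac{s(w)}{s(f^n(w))}\leqslant C\,\|Df^n(w)\|^M.
\end{equation}
An orbit follows the rotation, and $s$ drops by at most a bounded factor, until the orbit enters a cone at a critical point (Lemma \ref{lem:rotation}). At that step the hyperbolic metric is expanded by a definite factor, and the drop of $s$ is at most a constant times a power of the expansion (Lemma \ref{lem:critical}). For large $M$ the definite expansion absorbs the constants, so the estimates can be multiplied along the orbit. This gives \eqref{equ:intro}, and the Main Lemma follows at once.

By integration, the inverse branches of the iterates are equicontinuous up to $\partial\Delta$. Their limits are constant, so the pullbacks of small sets shrink uniformly (Proposition \ref{prop:shrink}). We finish with Whyburn's criterion. The boundaries of attracting basins are handled by counting the small pieces into which an internal ray can be cut.

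Several ingredients are borrowed, although we prove them in the form we need. Lemma \ref{lem:rotation} is a version of McMullen's approximate rotation argument \cite[\S 3]{McM98}, which Lim \cite[\S 2]{Lim23} extended to general rotation quasi-circles. The definite expansion near a critical point goes back to \cite{Pet96} and \cite{McM98}, and is also used in \cite{WYZZ21}. Lemmas \ref{lem:constant} and \ref{lem:away} are a case of the classical shrinking lemma (\cite{Man93}, \cite{TY96}, \cite{LM97}), and the integration step is that of Gehring and Martio \cite{GM85}. From \cite{WYZZ21} we take the separate treatment of pullbacks which leave the vicinity of $\partial\Delta$, and the plan of Section \ref{sec:theorem}, including the idea of bounding the complexity of internal rays. Our count, of a kind familiar from contracting iterated monodromy groups \cite{Nek05}, replaces the surgery, orbifold metric and homotopies used there. What is new, as far as we know, is the inequality \eqref{equ:intro} and its use through the Main Lemma.

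\medskip
\noindent\textbf{Notations.}
We write $\D_r(x)$ for the Euclidean disk with center $x$ and radius $r$, and put $\D_r=\D_r(0)$, $\D=\D_1$, $\T=\partial\D$. The density of the hyperbolic metric of curvature $-1$ on an open set $X$, taken on each component, is $\rho_X$. For positive quantities, $a\preccurlyeq b$ means $a\leqslant Cb$, where $C$ depends only on $f$ and on the chosen coordinates, and $a\asymp b$ means $a\preccurlyeq b\preccurlyeq a$. Distances are Euclidean in Sections \ref{sec:tools} and \ref{sec:lemma}. Afterwards $\diam$ and $\dist$ are spherical.

\section{Linearizing coordinates}\label{sec:tools}

In this section and the next, $f$ and $\Delta$ are as in the Main Lemma.

\subsection{Quasi-disks and dynamical depth}

\begin{thm}[Zhang \cite{Zha11}]\label{thm:Zhang}
The boundary of a fixed bounded type Siegel disk of a rational map of degree at least two is a quasi-circle, and it contains a critical point.
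\end{thm}

We need three standard facts. For the first two see \cite[Chapter 3]{AIM09}, and for the third see \cite{MS79} or \cite{GH12}.

\begin{itemize}
\item[(Q1)] A $K$-quasiconformal homeomorphism $\varphi$ of $\C$ is H\"older continuous with exponent $1/K$ on bounded sets, and for $b\neq z$,
\[
\frac{|\varphi(a)-\varphi(z)|}{|\varphi(b)-\varphi(z)|}\leqslant C(K)\max\{t^K,t^{1/K}\},
\quad\text{where } t=\frac{|a-z|}{|b-z|}.
\]
\item[(Q2)] For each $K$ there is $C\geqslant1$ such that every $K$-quasiconformal embedding $G:\D_{2t}(x)\to\C$ satisfies $|G(\xi)-G(y)|\leqslant C|G(\xi')-G(y)|$ whenever $y,\xi,\xi'\in\overline{\D}_t(x)$ and $|\xi-y|=|\xi'-y|$.
\item[(Q3)] For each bounded quasi-disk $U$ there is $C\geqslant1$ such that any two points $z_1,z_2\in U$ are joined by a curve $\gamma:[0,\ell]\to U$, parametrized by arc length, with
\[
\ell\leqslant C|z_1-z_2|\qquad\text{and}\qquad
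\dist(\gamma(u),\partial U)\geqslant \min\{u,\ell-u\}/C .
\]
\end{itemize}

By Theorem \ref{thm:Zhang}, $U:=\EC\setminus\overline\Delta$ is a bounded quasi-disk, and the linearizing map $\Delta\to\EC\setminus\overline\D$ extends to a $K$-quasiconformal homeomorphism $h$ of $\EC$, for some $K\geqslant 1$. Thus $h(\infty)=\infty$, $h(U)=\D$, and
\[
F:=h\circ f\circ h^{-1}
\]
coincides on $\EC\setminus\D$ with an irrational rotation $R$. In particular $f$ is injective on $\overline\Delta$, and every orbit in $\partial\Delta$ is dense in $\partial\Delta$.

\begin{defi}[Dynamical depth]
For $z\in\C$, let $s(z):=\dist(h(z),\T)$.
\end{defi}

For $z\in\C\setminus\partial\Delta$ and $x\in\partial\Delta$ we have
\begin{equation}\label{equ:cone}
\frac{|z-x|}{\delta(z)}\preccurlyeq\Big(\frac{|h(z)-h(x)|}{s(z)}\Big)^K
\qquad\text{and}\qquad
\frac{|h(z)-h(x)|}{s(z)}\preccurlyeq\Big(\frac{|z-x|}{\delta(z)}\Big)^K .
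\end{equation}
Indeed, apply (Q1) to $h^{-1}$ and to $h$, comparing $x$ with a point of $\partial\Delta$ which realizes $\delta(z)$, respectively $s(z)$. By H\"older continuity,
\begin{equation}\label{equ:holder}
\delta(z)\preccurlyeq s(z)^{1/K}\qquad\text{and}\qquad s(z)\preccurlyeq\delta(z)^{1/K}
\qquad\text{for } z\in U.
\end{equation}

\subsection{The hyperbolic metric}

Let $\Omega:=U\setminus\MP(f)$. Then $f^{-1}(\Omega)\subset\Omega$, and $f:f^{-1}(\Omega)\to\Omega$ is a covering. For $w\in f^{-n}(\Omega)$ put
\[
\|Df^n(w)\|:=|(f^n)'(w)|\,\frac{\rho_\Omega(f^n(w))}{\rho_\Omega(w)} .
\]
This quantity obeys the chain rule, and by the Schwarz lemma
\begin{equation}\label{equ:schwarz}
\|Df(w)\|=\frac{\rho_{f^{-1}(\Omega)}(w)}{\rho_\Omega(w)}\geqslant1 .
\end{equation}
Fix $r_0>0$ such that $\MP(f)\setminus\partial\Delta$ has no point within distance $2r_0$ of $\partial\Delta$. For $z\in N_{r_0}$ we have $\D_{\delta(z)}(z)\subset\Omega\subset U$, so the Schwarz lemma and Koebe's one-quarter theorem give
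\begin{equation}\label{equ:density}
\rho_\Omega(z)\asymp 1/\delta(z)\qquad\text{for } z\in N_{r_0}.
\end{equation}

\section{Proof of the Main Lemma}\label{sec:lemma}

\subsection{Approximate rotation}

Let $C_0$ be the constant in (Q2) for the dilatation $K^2$, and let $C_1:=14C_0^2$. We say that $w\in\C\setminus\partial\Delta$ \textit{lies in a critical cone} if
\[
|h(w)-h(c)|\leqslant C_1\,s(w)\qquad\text{for some critical point } c\in\partial\Delta .
\]

\begin{lem}\label{lem:rotation}
If $r$ is small enough, then for each $w\in N_r$ there is $m\geqslant0$ such that $f^m(w)$ lies in a critical cone and
\[
s(w)\leqslant C_0\,s(f^j(w))\qquad\text{for } 0\leqslant j\leqslant m .
\]
\end{lem}

\begin{proof}
Put $\zeta=h(w)$, $t=s(w)$ and $L=2C_0t$. For $j\geqslant0$ let
\[
x_j=R^j(\zeta/|\zeta|),\qquad B_j=\D_{6L}(x_j),\qquad I_j=\overline{B}_j\cap\T .
\]
If $r$ is small, then $t$ is small, and $B_j\cap\D$ is disjoint from $h(\MP(f))$. Let $m\geqslant0$ be the least integer such that $I_m$ contains $h(c)$ for some critical point $c$. It exists because $\partial\Delta$ contains a critical point and $R$ is an irrational rotation.

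Fix $j\leqslant m$. The map $F^j$ is injective on the arc $I_0$ and, by the choice of $m$, locally injective at each of its points. So $F^j$ has an inverse branch on a neighborhood of $I_j$ which agrees with $R^{-j}$ outside $\D$. The convex set $B_j\cap\D$ contains no critical value of $F^j$, so this branch continues over it. We obtain an inverse branch $G:B_j\to\C$ of $F^j$ with $G=R^{-j}$ on $B_j\setminus\D$. It is $K^2$-quasiconformal, being conjugate by $h$ to a conformal map.

Let $|\xi-x_j|\leqslant L$, and let $y\in\T$ satisfy $|\xi-y|\leqslant L$. The point $\xi'=(1+|\xi-y|)y$ lies in $\overline\D_{3L}(x_j)\setminus\D$, so $|G(\xi')-G(y)|=|\xi'-y|=|\xi-y|$. Hence by (Q2),
\begin{equation}\label{equ:bilip}
C_0^{-1}|\xi-y|\leqslant|G(\xi)-G(y)|\leqslant C_0|\xi-y| .
\end{equation}
Taking $y=x_j$ and $|\xi-x_j|=L$, we see that $G(\D_L(x_j))$ contains $\D_{2t}(x_0)$, and hence contains $\zeta$. Thus $\zeta=G(\xi)$ with $\xi=F^j(\zeta)\in\D_L(x_j)$. Now apply \eqref{equ:bilip} to this $\xi$ and to the point $y\in\T$ closest to it. Since $G(y)\in\T$,
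\[
s(w)=t\leqslant|\zeta-G(y)|\leqslant C_0|\xi-y|=C_0\,s(f^j(w)).
\]
Finally, for $j=m$ we get $|\xi-h(c)|\leqslant 7L=14C_0t\leqslant C_1s(f^m(w))$.
\end{proof}

\subsection{Passing a critical point}

\begin{lem}\label{lem:critical}
There are $\lambda>1$ and $C_2\geqslant1$ such that the following holds if $r$ is small enough. If $w,f(w)\in N_r$ and $w$ lies in a critical cone, then
\begin{enumerate}
\item $\|Df(w)\|\geqslant\lambda$; and
\item $s(w)\leqslant C_2\,\|Df(w)\|^K\,s(f(w))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the critical point of the cone and let $t=|w-c|$. By \eqref{equ:cone} we have $t\asymp\delta(w)$, so $t$ is small when $r$ is. Choose a point $a\in\Delta$ on the ray $\{h^{-1}(u\,h(c)):u>1\}$ with $|a-c|=t$. Since $s(a)=|h(a)-h(c)|$, \eqref{equ:cone} gives $\delta(a)\asymp t$. Near $c$ write $f=f(c)+\varphi^d$, where $d\geqslant2$, $\varphi$ is conformal and $\varphi(c)=0$.

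\smallskip
(1) The map $\tau=\varphi^{-1}\circ(e^{2\pi\ii/d}\varphi)$ is conformal near $c$, fixes only $c$, and satisfies $f\circ\tau=f$. As $f$ is injective on $\overline\Delta$, the map $\tau$ sends the disk $\D_{\delta(a)}(a)\subset\Delta$ into $U$. So the point $b=\tau(a)$ lies in $U$, and $\delta(b)\asymp|b-c|\asymp t$. By (Q3), $w$ and $b$ are joined in $U$ by a curve of length $\preccurlyeq t$ along which $\delta\asymp t$. By \eqref{equ:density}, their hyperbolic distance in $\Omega$ is bounded by a constant.

Take a universal covering of the component of $\Omega$ containing $w$ and $b$ which sends $0\in\D$ to $b$. Then $w$ has a lift $\zeta$ with $|\zeta|\leqslant q$, where $q<1$ is a constant. Since $f(b)=f(a)\in\Delta$, we have $w\in f^{-1}(\Omega)\subset\Omega\setminus\{b\}$. By \eqref{equ:schwarz} and the Schwarz lemma,
\[
\|Df(w)\|\geqslant\frac{\rho_{\Omega\setminus\{b\}}(w)}{\rho_\Omega(w)}
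\geqslant\frac{\rho_{\D\setminus\{0\}}(\zeta)}{\rho_\D(\zeta)}
=\frac{\sinh\log(1/|\zeta|)}{\log(1/|\zeta|)}
\geqslant\frac{\sinh\log(1/q)}{\log(1/q)}=:\lambda>1 .
\]

(2) Put $z=f(w)$ and $v=f(c)$. Then $|f'(w)|\asymp t^{d-1}$ and $|z-v|\asymp t^d\asymp|f(a)-v|$. By \eqref{equ:density},
\[
\|Df(w)\|\asymp|f'(w)|\,\frac{\delta(w)}{\delta(z)}\asymp\frac{|z-v|}{\delta(z)} ,
\]
so $|h(z)-h(v)|\preccurlyeq\|Df(w)\|^Ks(z)$ by \eqref{equ:cone}. On the other hand, by (Q1) and because $F$ is a rotation outside $\D$,
\[
s(w)\leqslant|h(w)-h(c)|\asymp|h(a)-h(c)|=|h(f(a))-h(v)|\asymp|h(z)-h(v)| . \qedhere
\]
\end{proof}

\subsection{Proof of the Main Lemma}

Fix $r<r_0$ so small that Lemmas \ref{lem:rotation} and \ref{lem:critical} hold, and fix $M>K$ with $\lambda^{M-K}\geqslant C_0C_1C_2$. Suppose that $w_j=f^j(w)\in N_r$ for $0\leqslant j\leqslant n$. We claim that
\begin{equation}\label{equ:key}
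s(w_0)\leqslant C_0\,\|Df^n(w_0)\|^M\,s(w_n).
\end{equation}
We use induction on $n$. Let $m$ be given by Lemma \ref{lem:rotation} for $w_0$. If $n\leqslant m$, in particular if $n=0$, then \eqref{equ:key} follows from that lemma and \eqref{equ:schwarz}. If $n>m$, then the two lemmas and the choice of $M$ give
\begin{align*}
s(w_0)\leqslant C_0\,s(w_m)&\leqslant C_0C_2\|Df(w_m)\|^Ks(w_{m+1})\\
&\leqslant\|Df(w_m)\|^Ms(w_{m+1})\leqslant\|Df^{m+1}(w_0)\|^Ms(w_{m+1}).
\end{align*}
The inductive hypothesis for the orbit $w_{m+1},\dots,w_n$ now yields \eqref{equ:key}.

Let $\alpha=1/(KM)$. Since $s\leqslant1$ on $U$, it follows from \eqref{equ:holder} and \eqref{equ:key} that
\[
\delta(w_0)\preccurlyeq s(w_0)^{1/M}\preccurlyeq\|Df^n(w_0)\|\,s(w_n)^{1/M}\preccurlyeq\|Df^n(w_0)\|\,\delta(w_n)^\alpha .
\]
Therefore, by \eqref{equ:density},
\[
|(f^n)'(w_0)|\asymp\|Df^n(w_0)\|\,\frac{\delta(w_n)}{\delta(w_0)}\succcurlyeq\delta(w_n)^{1-\alpha}.
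\]
This proves the Main Lemma. \qed

\section{Shrinking of pullbacks}\label{sec:shrink}

From now on $f$ is as in the Main Theorem. Recall that every Fatou component is eventually periodic, and that the periodic ones are finite in number and are attracting basins, parabolic basins, Siegel disks or Herman rings. Each cycle of attracting or parabolic basins contains a critical point, and the boundary of each Siegel disk lies in $\MP(f)$. See \cite{Mil06}.

Passing to an iterate preserves $J(f)$, $\MP(f)$ and the hypotheses, so we assume that all periodic Fatou components are fixed. Let $S$ be the union of the bounded type Siegel disks, and let $\MA$ be the finite set of attracting (or superattracting) fixed points.

\subsection{The Fatou set and the postcritical set}

\begin{lem}\label{lem:structure}
\leavevmode
\begin{enumerate}
\item The set $\MP(f)$ meets only finitely many Fatou components, and $\MP(f)\setminus\overline S$ can accumulate only on $\MA$.
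\item The disks $\Delta$ in $S$ have disjoint closures, and $\MP(f)\setminus\partial\Delta$ does not accumulate on $\partial\Delta$.
\item Every orbit in the Fatou set enters $S$ or converges to a point of $\MA$. Moreover $S\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis, $\MP(f)$ is contained in the union of $\partial S$, a compact subset of $S$, a finite set, and finitely many orbits converging to points of $\MA$. This gives (1).

Let $\Delta$ be a disk in $S$ and let $\Delta'$ be any other Siegel disk. Then $\partial\Delta'\not\subset\partial\Delta$. For otherwise $\Delta'$ would be the whole Jordan domain $\EC\setminus\overline\Delta$, and $f$ would have degree one. If $\Delta'\subset S$, then every orbit in $\partial\Delta'$ is dense in $\partial\Delta'$, so $\partial\Delta'$ cannot even meet $\partial\Delta$. This gives (2).

The boundary of any Siegel disk is a nondegenerate continuum in $\MP(f)\cap J(f)$, so it lies in one component of $\partial S$. By the previous paragraph, the disk is contained in $S$. There is no Herman ring since $J(f)$ is connected, and no parabolic basin since no critical point lies in one. This gives (3).
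\end{proof}

We will also use the following property of the rational map $f^k$, for a fixed $k\geqslant0$.
\begin{itemize}
\item[($*$)] For each $\varepsilon>0$ there is $\eta>0$ such that every connected set $X$ with $\diam f^k(X)<\eta$ satisfies $\diam X<\varepsilon$.
\end{itemize}
If this failed, a Hausdorff limit would be a nondegenerate continuum on which $f^k$ is constant.

\begin{defi}[Shrinking sets]
A set $E\subset\EC$ is \textit{shrinking} if the supremum of the diameters of the components of $f^{-n}(E)$ tends to $0$ as $n\to\infty$.
\end{defi}

Subsets of shrinking sets are shrinking, and the notion is invariant under M\"obius changes of coordinate.

\subsection{Pullbacks away from the Siegel disks}

\begin{lem}\label{lem:constant}
Let $V\subset\C$ be a domain and let $\pi:V\to\EC\setminus S$ be holomorphic, with $\overline{\pi(V)}\cap\MA=\emptyset$. Suppose that $n_k\to\infty$ and that $g_k:V\to\EC$ are holomorphic maps with $f^{n_k}\circ g_k=\pi$. Then $\diam g_k(Q)\to0$ for every compact $Q\subset V$.
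\end{lem}

\begin{proof}
The maps $g_k$ omit $S$, so they form a normal family. Suppose that a subsequence has a nonconstant limit $g$. The Fatou set is nonempty, hence dense, so it contains a point $p\in g(V)$. By Hurwitz's theorem, $p\in g_k(V)$ for infinitely many $k$, and for these $f^{n_k}(p)\in\pi(V)$. This contradicts Lemma \ref{lem:structure}(3). So all limits are constant.
\end{proof}

\begin{lem}\label{lem:away}
Every point $y\notin\overline S\cup\MA$ has a shrinking neighborhood.
\end{lem}

\begin{proof}
By Lemma \ref{lem:structure}(1), we may choose coordinates so that $y=0$, $\overline\D$ is disjoint from $\overline S\cup\MA$, and $\D\cap\MP(f)\subset\{0\}$. Let $D$ be a component of $f^{-n}(\D)$. Since $f^n:D\to\D$ can branch only over $0$, there are $e\geqslant1$ and a conformal map $\varphi:\D\to D$ with $f^n(\varphi(\zeta))=\zeta^e$.

The first $n$ points of the orbit of $\varphi(0)$ include each critical point at most once, for otherwise $y$ would be superattracting. So $e$ divides the product $\nu$ of the local degrees of $f$ at its critical points. The map $g(\zeta)=\varphi(\zeta^{\nu/e})$ satisfies $f^n(g(\zeta))=\zeta^\nu$, and $g(\D_{1/2})=D\cap f^{-n}(\D_{2^{-\nu}})$. By Lemma \ref{lem:constant} with $\pi(\zeta)=\zeta^\nu$, the disk $\D_{2^{-\nu}}$ is shrinking.
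\end{proof}

\subsection{Pullbacks near the Siegel boundaries}

\begin{lem}\label{lem:near}
Every point $x\in\partial S$ has a neighborhood $D$ such that $D\setminus\overline S$ is shrinking.
\end{lem}

\begin{proof}
Let $\Delta$ be the Siegel disk with $x\in\partial\Delta$, and move its center to $\infty$. By Lemma \ref{lem:structure}(2) the Main Lemma applies. We use the notation of Section \ref{sec:tools}. Note that $f^{-1}(U)\subset U$, and that the Euclidean and spherical metrics are comparable on $U$. Decrease $r$ so that $N=N_r$ is disjoint from $\MP(f)$, and $\overline N$ is disjoint from $\MA$ and from the closures of the other Siegel disks. Then
\[
Y:=\{y\in U\setminus N: f(y)\in\overline N\}
\]
is a compact set disjoint from $\overline S\cup\MA$.

Choose a small $t>0$ so that $H:=h^{-1}\big(\D\cap\D_t(h(x))\big)$ lies in $N$. As $H$ is simply connected and disjoint from $\MP(f)$, the components of $f^{-n}(H)$ are the sets $g(H)$, where $g$ runs over the inverse branches of $f^n$ on $H$. Let $D$ be a disk centered at $x$, so small that the curves which (Q3) provides for pairs of points of $D\cap U$ lie in $H$. We show that $D\cap U$ is shrinking. Fix $\varepsilon>0$.

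\smallskip
\textit{Step 1. There is $\eta>0$ such that, if $E$ meets $Y$ and $\diam E<\eta$, then for all $n\geqslant0$ the components of $f^{-n}(E)$ have diameter less than $\varepsilon$.}
By Lemma \ref{lem:away}, $Y$ is covered by finitely many shrinking open sets. For small $\eta$ the set $E$ lies in one of them. This deals with all $n$ beyond some $n_0$ depending only on $\varepsilon$ and the cover. For the remaining $n$, decrease $\eta$ and use ($*$).

\smallskip
\textit{Step 2. There is $\eta'>0$ such that $\dist(g(z_1),g(z_2))<\varepsilon$ for every inverse branch $g$ on $H$ of every iterate $f^n$, and all $z_1,z_2\in D\cap U$ with $|z_1-z_2|<\eta'$.}
Join $z_1$ to $z_2$ by a curve $\gamma\subset H$ of length $\ell$ as in (Q3), and put $g_j=f^{n-j}\circ g$ for $0\leqslant j\leqslant n$. Let $k\leqslant n$ be the largest integer such that the curves $\gamma=g_0(\gamma),\dots,g_k(\gamma)$ all lie in $N$. By the Main Lemma, $|g_k'(z)|\leqslant\kappa^{-1}\delta(z)^{\alpha-1}$ for $z\in\gamma$. Hence
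\[
\diam g_k(\gamma)\preccurlyeq\int_0^\ell\min\{u,\ell-u\}^{\alpha-1}\,du\preccurlyeq\ell^\alpha\preccurlyeq|z_1-z_2|^\alpha .
\]
If $k=n$, this is less than $\varepsilon$ once $\eta'$ is small. If $k<n$, then the curve $E=g_{k+1}(\gamma)$ meets $Y$, and ($*$) for the map $f$ shows that $\diam E<\eta$ once $\eta'$ is small. Step 1 then gives $\diam g(\gamma)<\varepsilon$. In both cases the choice of $\eta'$ is independent of $n$, $k$ and $g$.

\smallskip
\textit{Step 3. Conclusion.}
Take a finite set $Q\subset D\cap U$ such that each point of $D\cap U$ is at Euclidean distance less than $\eta'$ from $Q$. By Lemma \ref{lem:constant}, with $\pi$ the inclusion of $H$, we have $\diam g(Q)<\varepsilon$ for all inverse branches $g$ of $f^n$ when $n$ is large. By Step 2, $\diam g(D\cap U)\leqslant3\varepsilon$ for these $g$.
\end{proof}

\begin{prop}\label{prop:shrink}
Let $W\subset\EC\setminus\overline S$ be a set with $\overline W\cap\MA=\emptyset$. Then there are $\eta_0>0$ and a sequence $\omega_n\to0$ such that $\diam X\leqslant\omega_n$ for every connected set $X$ with $f^n(X)\subset W$ and $\diam f^n(X)<\eta_0$.
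\end{prop}

\begin{proof}
The compact set $\overline W$ is disjoint from $S\cup\MA$. By Lemmas \ref{lem:away} and \ref{lem:near}, it is covered by finitely many open sets $D_i$ such that each $D_i\setminus\overline S$ is shrinking. Let $\eta_0$ be a Lebesgue number of this cover. Then $f^n(X)$ lies in one of the sets $D_i\setminus\overline S$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:theorem}

We use the following criterion (see \cite[Chapter VI, Theorem 4.4]{Why42} or \cite[\S 19]{Mil06}).

\begin{lem}[Whyburn]\label{lem:Whyburn}
Let $X\subset\EC$ be a continuum. Suppose that each component of $\EC\setminus X$ has a locally connected boundary, and that for each $\varepsilon>0$ only finitely many of these components have diameter greater than $\varepsilon$. Then $X$ is locally connected.
\end{lem}

Since $J(f)$ is connected, every Fatou component is simply connected. By Carath\'eodory's theorem, its boundary is locally connected if and only if its Riemann map from $\D$ is uniformly continuous.

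Let $W$, $\eta_0$ and $\omega_n$ be as in Proposition \ref{prop:shrink}. For a path $\gamma$ defined on a compact interval, let $\chi(\gamma)$ be the least number of consecutive subpaths of diameter less than $\eta_0$ into which $\gamma$ can be cut. Suppose that $f^n\circ\gamma$ lies in $W$. Then $\gamma$ can be cut into $\chi(f^n\circ\gamma)$ subpaths of diameter at most $\omega_n$. Hence
\begin{equation}\label{equ:diam}
\diam\gamma\leqslant\omega_n\,\chi(f^n\circ\gamma),
\end{equation}
and, grouping these subpaths in pairs,
\begin{equation}\label{equ:half}
\chi(\gamma)\leqslant\tfrac12\big(\chi(f^n\circ\gamma)+1\big)\qquad\text{if } \omega_n<\eta_0/2 .
\end{equation}

\subsection{The boundaries of attracting basins}

\begin{prop}\label{prop:basin}
If $A$ is the immediate basin of a point $p\in\MA$, then $\partial A$ is locally connected.
\end{prop}

\begin{proof}
Let $\psi:\D\to A$ be a Riemann map with $\psi(0)=p$. Then $B=\psi^{-1}\circ f\circ\psi$ is a Blaschke product of some degree $d\geqslant2$ which fixes $0$. Choose $r<1$ such that $\D_r$ contains the critical values of $B|_\D$, and put $E=\D\setminus\D_r$. Then $B^{-1}(E)\subset E$, and $B:B^{-1}(E)\to E$ is a covering of degree $d$ between annuli.

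For $\theta\in\R/\Z$ let $\Gamma_0(\theta)=re^{2\pi\ii\theta}$, and let $\Gamma_1$ be a closed curve with $B(\Gamma_1(\theta))=\Gamma_0(d\theta)$. Both curves wind once around $0$, so they are joined by a homotopy $\Gamma_t$, $0\leqslant t\leqslant1$, in $E$. Lifting it repeatedly, we obtain a homotopy $\Gamma_t$, $t\geqslant0$, in $E$ with $B(\Gamma_{t+1}(\theta))=\Gamma_t(d\theta)$. The paths $\gamma_\theta(t):=\psi(\Gamma_t(\theta))$ lie in $W:=\psi(E)$, and
\[
f^m(\gamma_\theta(t+m))=\gamma_{d^m\theta}(t)\qquad\text{for } m\geqslant0,\ t\geqslant0 .
\]

Apply Proposition \ref{prop:shrink} to $W$, and let $M_n:=\sup_\theta\chi(\gamma_\theta|_{[0,n]})$. This is finite by uniform continuity, and nondecreasing in $n$. Fix $q\geqslant1$ with $\omega_q<\eta_0/2$. Cutting $[0,n+q]$ at $q$ and using \eqref{equ:half}, we get
\[
M_{n+q}\leqslant M_q+\tfrac12(M_n+1).
\]
By induction, $M_n\leqslant2M_q+1$ for all $n$. Now \eqref{equ:diam} gives
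\[
\dist\big(\gamma_\theta(m),\gamma_\theta(m+n)\big)\leqslant(2M_q+1)\,\omega_m
\qquad\text{for all } \theta,\ m,\ n .
\]
So the closed curves $\psi\circ\Gamma_m$ converge uniformly. The curve $\Gamma_m$ winds once around $0$, and $|\Gamma_m|\to1$ uniformly since $|B^m\circ\Gamma_m|=r$. Thus, for large $m$, the curve $\psi\circ\Gamma_m$ separates $\partial A$ from any given compact subset of $A$. The image of the limit curve is therefore $\partial A$. As a continuous image of the circle, $\partial A$ is locally connected.
\end{proof}

\subsection{Proof of the Main Theorem}

We check the two conditions of Lemma \ref{lem:Whyburn} for $X=J(f)$. For each Fatou component $V$, choose a Riemann map $\psi_V:\D\to V$.

If $V$ is fixed, then $\partial V$ is locally connected by Lemma \ref{lem:structure}(3), Theorem \ref{thm:Zhang} and Proposition \ref{prop:basin}. In general $V'=f^k(V)$ is fixed for some $k$, and $f^k\circ\psi_V=\psi_{V'}\circ B$ for a finite Blaschke product $B$. So $f^k\circ\psi_V$ is uniformly continuous. Applying ($*$) to the images under $\psi_V$ of short segments, we see that $\psi_V$ is uniformly continuous as well. This proves the first condition.

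Let $\MF$ be the family of Fatou components which are fixed or meet $\MP(f)$. It is finite by Lemma \ref{lem:structure}(1). Let $V_1,\dots,V_l$ be the Fatou components outside $\MF$ whose images belong to $\MF$, and apply Proposition \ref{prop:shrink} to $W=V_1\cup\dots\cup V_l$. Since the maps $\psi_{V_i}$ are uniformly continuous, there is $M'$ such that any two points of the same $V_i$ are joined in $V_i$ by a path $\gamma$ with $\chi(\gamma)\leqslant M'$.

Every Fatou component $V\notin\MF$ satisfies $f^n(V)=V_i$ for some $n\geqslant0$ and some $i$. As $V_i$ is simply connected and disjoint from $\MP(f)$, the map $f^n:V\to V_i$ is conformal. Lifting the paths above and using \eqref{equ:diam}, we obtain $\diam V\leqslant M'\omega_n$. Each $n$ occurs for only finitely many $V$, and $\omega_n\to0$. This proves the second condition, and hence $J(f)$ is locally connected. \qed

\end{document}
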